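\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bip}{\mathrm{bip}}
\newcommand{\avd}{\overline d}
\newcommand{\navd}{\widetilde d}

\begin{document}
\title{\bf\Large Local and global average degrees of bipartite graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_{\bip}(n)$ be the largest possible ratio between the minimum local average degree and the global average degree of a bipartite graph on $n$ vertices, none of them isolated. Answering a question of Tuza, Hou and Zhao showed that $F_{\bip}(n)=\frac14\sqrt n+\frac38+o(1)$. We give a short proof of their theorem.

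The upper bound comes from summing edge weights around one vertex of maximum degree, and it holds for all triangle-free graphs. For the lower bound we write down a line of nearly optimal real parameters and round them using Kronecker's approximation theorem.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple and have no isolated vertices. We write $N(v)$ for the neighborhood of a vertex $v$ and $d(v)$ for its degree. For a graph $G$ with $n$ vertices and $m$ edges, put
\[
 \avd(G)=\frac{2m}{n},\qquad
 \navd_G(v)=\frac1{d(v)}\sum_{u\in N(v)}d(u),\qquad
 q(G)=\min_{v\in V(G)}\navd_G(v).
\]
The first two quantities are the \emph{global average degree} of $G$ and the \emph{local average degree} of $v$. Their comparison goes back to Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}, who called $v$ a \emph{groupie} when $\navd_G(v)\ge\avd(G)$.

All local average degrees can be far above the global one. Bertram, Erd\H{o}s, Hor\'ak, \v{S}ir\'a\v{n}, and Tuza~\cite{BEHST} showed that the largest value of $q(G)/\avd(G)$ on $n$ vertices is $\frac14\sqrt{2n}+O(1)$. Bipartite graphs and trees were then considered by Poljak, Szab\'o, and Tuza~\cite{PST}. Let
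\[
 F_{\bip}(n)=\max\left\{\frac{q(G)}{\avd(G)}:\ G\text{ is bipartite and }|V(G)|=n\right\}.
\]
Tuza~\cite[Problem~17]{Tuza} obtained $F_{\bip}(n)\ge\frac14\sqrt n-1$ by adding leaves to a balanced complete bipartite graph, and raised the following question.

\begin{problem}
Does $F_{\bip}(n)-\frac14\sqrt n$ remain bounded as $n\to\infty$?
\end{problem}

Hou and Zhao~\cite{HZ} showed that it does, and found its limit.

\begin{theorem}[Hou and Zhao]\label{thm:main}
As $n\to\infty$, $F_{\bip}(n)=\frac14\sqrt n+\frac38+o(1)$.
\end{theorem}

Their proof is the only earlier one that we know of. Its upper bound rests on the inequality $m\ge n+q^2-2q-n/q$, where $q=q(G)$, which they derive by comparing the singular values of two weighted biadjacency matrices. Its lower bound uses an unbalanced complete bipartite graph with leaves. Most of the work there goes into reaching every large $n$, by means of a system of phases and integer offsets and a covering of a circle by intervals.

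We give a self-contained proof in which both halves are simpler. We obtain the same inequality by applying the definition of $q(G)$ twice, with no linear algebra. For the lower bound we keep the graphs of Hou and Zhao, their limiting proportions, and their idea of adjusting the order by deleting leaves. The change is to make the ratio of the two sides approach a transcendental number instead of a rational one. A single rounding step then replaces the phases, the offsets, and the covering argument.

The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\section{The upper bound via edge weights}\label{sec:upper}

The only property of bipartite graphs needed in this section is that every neighborhood is an independent set.

\begin{theorem}\label{thm:upper}
Every triangle-free graph $G$ on $n$ vertices satisfies
\[
 \frac{q(G)}{\avd(G)}\le\frac14\sqrt n+\frac38+O(n^{-1/2}).
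\]
\end{theorem}

We start with the inequality of Hou and Zhao. The first step below, \eqref{eq:total}, appears in~\cite{HZ} as an estimate for a difference of squared Frobenius norms. The second is a weighted form of a familiar count of the edges meeting a neighborhood, used for instance to prove Nosal's bound~\cite{Nosal} on the spectral radius of a triangle-free graph (see also~\cite{FMS}).

\begin{proposition}\label{prop:edges}
If $G$ is triangle-free with $n$ vertices and $m$ edges, and $q=q(G)$, then
\[
 m-n+\frac nq\ge q(q-2).
\]
\end{proposition}

\begin{proof}
For each edge $uv$, let
\[
 w(uv)=1-\frac1{d(u)}-\frac1{d(v)},\qquad w^+(uv)=\max\{w(uv),0\}.
\]
The weights $w$ add up to $m-n$. An edge $uv$ has negative weight only if one of its ends, say $u$, is a leaf. In that case $d(v)=\navd_G(u)\ge q$, so $w(uv)\ge-1/q$. There are at most $n$ such edges, and hence
\begin{equation}\label{eq:total}
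 \sum_{e\in E(G)}w^+(e)\le m-n+\frac nq.
\end{equation}

Let $z$ be a vertex of maximum degree $\Delta$. For every vertex $u$,
\[
 \Delta\sum_{v\in N(u)}w^+(uv)
 \ge\sum_{v\in N(u)}d(v)w(uv)
 =(d(u)-1)\navd_G(u)-d(u)
 \ge(q-1)d(u)-q.
\]
Sum this over $u\in N(z)$. Since $N(z)$ is independent, no edge is counted twice. As $q\ge1$, we get
\[
 \sum_{e\in E(G)}w^+(e)
 \ge\frac1\Delta\sum_{u\in N(z)}\bigl((q-1)d(u)-q\bigr)
 =(q-1)\navd_G(z)-q\ge q(q-2).
\]
Together with \eqref{eq:total}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\avd(G)\ge1$, we may assume that $q=q(G)\ge\frac14\sqrt n$, and also that $n$ is large. Put $s=\frac{q^2}{q-1}=q+1+\frac1{q-1}$. By Proposition~\ref{prop:edges} and the AM--GM inequality,
\[
 \frac mq\ge\frac ns+q-2=\frac ns+s-3-\frac1{q-1}\ge2\sqrt n-3-O(n^{-1/2}).
\]
Therefore
\[
 \frac{q}{\avd(G)}=\frac{nq}{2m}\le\frac{n}{4\sqrt n-6-O(n^{-1/2})}
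 =\frac14\sqrt n+\frac38+O(n^{-1/2}).\qedhere
\]
\end{proof}

\section{The lower-bound construction}\label{sec:lower}

In view of Theorem~\ref{thm:upper}, the next statement completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
If $\varepsilon>0$ is fixed and $n$ is large enough, then
\[
 F_{\bip}(n)\ge\frac14\sqrt n+\frac38-\varepsilon.
\]
\end{theorem}

We shall choose the parameters of the graph as real numbers and then round them. Rounding errors of constant size would affect the term $\frac38$, so we need them to be $o(1)$. For this we use a standard form of Kronecker's theorem (see~\cite[Chapter~XXIII]{HW}). We include the classical proof by Weyl's method~\cite{Weyl}.

\begin{proposition}\label{prop:kronecker}
Suppose that the coordinates of $\theta\in\mathbb R^k$ are linearly independent over $\mathbb Q$, and let $\eta>0$. There is $T=T(\theta,\eta)$ such that, for every $c\in\mathbb R^k$, some $t\in[0,T]$ satisfies $c+t\theta\in\mathbb Z^k+(-\eta,0)^k$.
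\end{proposition}

\begin{proof}
Take a continuous $\mathbb Z^k$-periodic function $f$ of mean $1$ that vanishes outside $\mathbb Z^k+(-\eta,0)^k$. By the Weierstrass approximation theorem, there is a trigonometric polynomial $p$ with $|f-p|\le\frac13$ everywhere. Its constant term has modulus at least $\frac23$. For $\ell\in\mathbb Z^k\setminus\{0\}$, the average of $e^{2\pi i\ell\cdot(c+t\theta)}$ over $t\in[0,T]$ has modulus at most $1/(\pi T|\ell\cdot\theta|)$. So for some $T$ independent of $c$, the average of $p(c+t\theta)$ has modulus greater than $\frac13$. Then $f(c+t\theta)\ne0$ for some $t\in[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Following~\cite{HZ}, let $G(a,b,h,g)$ consist of a \emph{core} $K_{a,b}$, with parts $X$ and $Y$ of sizes $a$ and $b$, together with $h$ leaves at each vertex of $X$ and $g$ leaves at each vertex of $Y$. Its numbers of vertices and edges are
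\begin{equation}\label{eq:counts}
 n_0=a+b+ah+bg,\qquad m_0=ab+ah+bg,
\end{equation}
and its local average degrees on $X$ and on $Y$ are
\begin{equation}\label{eq:local}
 q_X=\frac{b(a+g)+h}{b+h},\qquad q_Y=\frac{a(b+h)+g}{a+g}.
\end{equation}
We use these formulas to define $n_0,m_0,q_X,q_Y$ for all positive reals $a,b,h,g$.

Fix a transcendental number $\rho\in(1,2)$ so close to $2$ that $\sigma=\rho+1/\rho$ satisfies $\frac{\sigma+2}{12}>\frac38-\varepsilon$. Let $R=\sqrt{n+\log^2n}=\sqrt n+o(1)$. For $0\le t\le\log n$, put
\[
 x=R+t,\qquad y=\frac{3R+t-3\sigma/2}{1+\rho},
\]
and define real numbers $a,b,h,g$ by
\begin{equation}\label{eq:line}
 a=\rho x,\qquad b=\frac x\rho,\qquad b+h=y+\frac12,\qquad a+g=\rho y+\frac12.
\end{equation}
The form of \eqref{eq:line} will make $q_X$ and $q_Y$ almost equal, and the choice of $y$ will keep $n_0$ close to $n$ as $t$ varies. All estimates below are for $n\to\infty$ with $\rho$ fixed, and are uniform in $t$. Since
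\[
 h\sim\frac{2\rho-1}{\rho(1+\rho)}R,\qquad g\sim\frac{\rho(2-\rho)}{1+\rho}R,
\]
all four parameters are positive and of order $R$.

\begin{claim}\label{clm:real}
The parameters \eqref{eq:line} satisfy
\[
 n\le n_0\le n+\log^2n,\qquad m_0=x(2R-\sigma),\qquad
 q_X,\,q_Y=x+\frac{4-\sigma}{6}+o(1).
\]
\end{claim}

\begin{proof}
We have $ab=x^2$ and $a+b=\sigma x$. Thus
\begin{align*}
 m_0&=a(b+h)+b(a+g)-ab=x\Bigl((1+\rho)y+\frac\sigma2-x\Bigr)=x(2R-\sigma),\\
 n_0&=m_0-ab+a+b=x(2R-x)=R^2-t^2,
\end{align*}
which gives the first two assertions. Next,
\begin{align*}
 q_X&=1+\frac{b(a+g-1)}{b+h}=1+x-\frac{(1+\rho)x}{2\rho y+\rho},\\
 q_Y&=1+\frac{a(b+h-1)}{a+g}=1+x-\frac{(1+\rho)x}{2\rho y+1}.
\end{align*}
As $x/y\to(1+\rho)/3$, the last fraction in each line tends to $\frac{(1+\rho)^2}{6\rho}=\frac{\sigma+2}{6}$.
\end{proof}

\begin{claim}\label{clm:round}
One can choose $t=t(n)\in[0,\log n]$ so that rounding up increases each of $a,b,h,g$ by only $o(1)$.
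\end{claim}

\begin{proof}
By \eqref{eq:line}, $(a,b,h,g)=c_n+t\theta$, where $c_n$ does not depend on $t$ and
\[
 \theta=\frac1{\rho(1+\rho)}\bigl(\rho^2+\rho^3,\ 1+\rho,\ -1,\ -\rho^3\bigr).
\]
The coordinates of $\theta$ are linearly independent over $\mathbb Q$, because $1,\rho,\rho^2,\rho^3$ are. For each $\eta>0$, Proposition~\ref{prop:kronecker} therefore gives a $t$ with all four rounding errors below $\eta$ as soon as $\log n\ge T(\theta,\eta)$.
\end{proof}

With this $t$, let $G_0=G(\lceil a\rceil,\lceil b\rceil,\lceil h\rceil,\lceil g\rceil)$. Rounding multiplies each parameter by a factor $1+o(1/R)$ that is at least $1$. The same then holds for the polynomials in \eqref{eq:counts} and for the numerators and denominators in \eqref{eq:local}, since their coefficients are positive. By Claim~\ref{clm:real}, the graph $G_0$ has $n+r$ vertices with $0\le r=o(R)$, it has $x(2R-\sigma)+o(R)$ edges, and its core vertices have local average degree $x+\frac{4-\sigma}6+o(1)$.

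Delete any $r$ leaves of $G_0$ to obtain a bipartite graph $G$ with exactly $n$ vertices, none of them isolated. Every core vertex still has degree at least
\[
 y-r=\Bigl(\frac3{1+\rho}+o(1)\Bigr)R>x+1,
\]
where we used $\rho<2$. So every remaining leaf has local average degree greater than $x+1$. At a core vertex, the sum of the degrees of the neighbors falls by at most $r$ and the degree does not grow, so the local average degree falls by at most $r/y=o(1)$. Hence $q(G)\ge x+\frac{4-\sigma}6-o(1)$, and
\begin{align*}
 \frac{q(G)}{\avd(G)}
 &\ge\frac n2\cdot\frac{x+\frac{4-\sigma}6-o(1)}{x(2R-\sigma)+o(R)}
 =\frac R4\left(1+\frac{4-\sigma}{6R}+\frac{\sigma}{2R}+o\Bigl(\frac1R\Bigr)\right)\\
 &=\frac14\sqrt n+\frac{\sigma+2}{12}+o(1).
\end{align*}
By the choice of $\rho$, this exceeds $\frac14\sqrt n+\frac38-\varepsilon$ for all large $n$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the maximum of $q(G)/\avd(G)$ over all triangle-free graphs on $n$ vertices is also $\frac14\sqrt n+\frac38+o(1)$.

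For an arbitrary graph, the proof of Proposition~\ref{prop:edges} counts each edge at most twice, and so gives $m-n+n/q\ge\frac12q(q-2)$. The same use of the AM--GM inequality then yields $m/q\ge\sqrt{2n}-2$ whenever $q\ge2$. This recovers the upper bound $\frac14\sqrt{2n}+O(1)$ of~\cite{BEHST}.

\section*{Declaration on the use of AI}
This note, including its proofs, was prepared by an AI system.

\end{document}
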